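# The Coherence Bottleneck of a Heterogeneous Quantum Network: Optimal Rate and Noise Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of superconducting edge nodes joined by an ytterbium repeater identify edge coherence time as the main limit on remote entanglement. This paper determines how much of that limit survives when the protocol is optimized. Two edge nodes, with memories lasting $m$ optical modes, send light to an ideal core through links of transmissivity $\eta$ and input-referred noise $\nu$. We bound all adaptive protocols, with no restriction on encoding or energy, in the regime $\eta m\ll1$. For noiseless links, the optimal rate at small infidelity $\varepsilon$ is $\Theta(\eta\varepsilon+\eta^2m)$. With noise, there is a sharp threshold at $\varepsilon=2\sqrt\nu$. Above it, the optimal rate tends to $\eta(\varepsilon+\sqrt{\varepsilon^2-4\nu})$ as $\eta\to0$, independently of the coherence time. Below it, every protocol has rate $O(\eta^2m)$. We also show that ytterbium emitters and linear optics reach the same threshold.

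## I. Introduction

A heterogeneous quantum network gives each task to the platform best suited to it. Superconducting microwave (μW) qubits compute quickly and belong at the edge. Ytterbium (Yb) atoms have long memories and emit telecom photons, so they belong in the core. The edge qubits, however, must be entangled through lossy and noisy transducers before they decohere.

Miller et al. [1] simulated a μW–Yb–μW network with time-bin photons and identified the transmon coherence time $T_1$ as its principal bottleneck. With default parameters, their fidelity estimate stayed near zero for $T_1$ from 0.5 to 10 ms. With ideal efficiencies and no noise, it passed 0.5 at $T_1=10$ ms. The cause is that the first link to succeed decoheres while waiting for the second.

This finding concerns one protocol. It leaves open whether a different encoding, schedule or repeater would remove the bottleneck, which matters when choosing the hardware to improve.

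We answer this question in the regime where a photon rarely crosses a link within one coherence time. First, if the tolerated infidelity is below $2\sqrt\nu$, no core can remove the bottleneck: the rate is at most of order $\eta^2m$. Second, above that value the bottleneck disappears, and single-click heralding is asymptotically optimal, including its constant. Finally, a Yb core can operate in the second regime using linear optics.

**Contributions and Paper Organization.** Section II states the problem and reviews related work, and §III gives the models. The contributions are:

1. We evaluate two known types of protocol in these models (§IV).
2. We prove matching upper bounds for all adaptive protocols (§V). This is the main result.
3. We apply the analysis to the network of [1], including an operating point with fidelity about 0.60 at its default parameters (§VI).

All results are analytical.

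## II. Problem and Related Work

### A. Problem

Edge nodes $A$ and $B$ request a Bell pair $\Phi$. Time is divided into slots, and in each slot each edge sends one optical mode to the core. Arbitrary local operations and classical communication (LOCC) are allowed among the three parties.

The edges start with empty memories. In some random slot $\tau$ they both hand over a qubit, after which their memories are cleared for the next request. The *rate* is $1/\mathbb E[\tau]$. The *infidelity* is the average of $1-\langle\Phi|\rho|\Phi\rangle$ for the delivered state $\rho$. Let $R^*(\varepsilon)$ be the supremum of rates with infidelity at most $\varepsilon$.

The two qubits must exist at the same time. The problem therefore differs from key distribution, where each edge may measure immediately.

**Challenges.** It is tempting to argue that both links must carry a photon within one coherence time, so that the rate is $O(\eta^2m)$. This is false, because one photon in superposition over the two links already creates entanglement. An upper bound must allow such interference, including cancellation of one-photon errors by multiphoton amplitudes. It must also allow bright states and feedback.

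### B. Related Work

*1) Heralding and scheduling.* Single-click heralding [2] has a rate linear in $\eta$, at a cost in fidelity. Double-click heralding [3] avoids that cost but is quadratic. Zeuthen et al. [4] compared the two for noisy transducers and found the square-root noise dependence of the single-click scheme. Recent work applies single-click methods to polarization qubits [5] and to processors on a repeater backbone [6]. Multiplexing and cutoffs [7]–[9] optimize the use of a given link protocol. These works do not bound other encodings or measurements.

*2) Upper bounds.* Capacity bounds [10], [11] permit a rate of order $\eta$ in our setting, since they allow perfect memories at the ends. They have been adapted to imperfect repeater memories [12], [13]. The closest converse we know is that of Azuma, Imoto and Koashi [14]. It is tight for three-party protocols that send coherent-state pulses and produce a single type of error. We allow any encoding, any error, thermal noise and adaptive use of many modes. For noiseless links, our bound is below the capacity bounds by a factor of order $\varepsilon+\eta m$.

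## III. Physical Layer Models

### A. Transducer Link

Each link is a phase-insensitive Gaussian channel with transmissivity $\eta$ and $n$ noise photons per output mode. Put

$$\nu=n/\eta,\qquad G=1+n,\qquad w=G-\eta .$$

The channel is pure loss of transmissivity $\eta/G$ followed by a quantum-limited amplifier of gain $G$. The amplifier's Kraus operator for $\ell$ added photons is

$$(n/G)^{\ell/2}\,\frac{(\hat c^\dagger)^\ell}{\sqrt{\ell!}}\;G^{-(\hat c^\dagger\hat c+1)/2}. \tag{1}$$

The probabilities $p_{k|j}$ of $k$ output photons given $j$ input photons are therefore

$$p_{0|0}=\frac1G,\quad p_{1|0}=\frac n{G^2},\quad p_{0|1}=\frac w{G^2},\quad p_{1|1}=\frac{\eta+nw}{G^3}. \tag{2}$$

The coherence $|1\rangle\langle0|$ is transmitted with coefficient $\sqrt\eta/G^2$. As in [1], quantum signals leave the edges, and only classical messages return.

### B. Edge Memory

Decoherence in [1] collapses a transmon to its ground state. We model this as a random, unannounced reset. At the end of each slot, independently and with probability $1/m$, an edge's entire quantum memory collapses to its ground state $|0\rangle$. Classical records survive. The memory may have any dimension.

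The upper bounds use only that a collapse is a measure-and-prepare operation. They therefore also cover a single-qubit memory with pure dephasing time $m$, whatever relaxation acts in addition.

### C. Core

The core contains all Bell state measurement (BSM) stations and repeaters. We treat it as one party with perfect memory and operations. An upper bound for this core holds for every real one.

## IV. Entanglement Generation Protocols

Throughout this section $\nu\le1$, so $w\le1$. We write $P_g$ and $P_b$ for the weights of the unnormalized output along $\Phi$ and orthogonal to it.

### A. Single Click

Following [2], each edge prepares the qubit–photon state $\sqrt{1-x}\,|0,0\rangle+\sqrt x\,|1,1\rangle$. The core projects the two modes onto $(|10\rangle\pm|01\rangle)/\sqrt2$, and an edge corrects the sign. By (2),

$$P_g=\frac{2x(1-x)(\eta+nw)}{G^4},$$

$$P_b=\frac{2(1-x)^2n}{G^3}+\frac{2x(1-x)nw}{G^4}+\frac{2x^2(\eta+nw)w}{G^5}.$$

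With $z=x/(1-x)$, this gives

$$P_g\ge\frac{2\eta z}{(1+z)^2G^4},\qquad \frac{P_b}{P_g}\le z+\frac{G\nu}{z}+\nu. \tag{3}$$

Nothing is stored between slots.

### B. Time Bins with Collapse Detection

Each edge keeps its qubit in levels $|1\rangle,|2\rangle$, so a collapse is detectable, as for an erasure qubit [15]. An attempt entangles this qubit with one photon in two time bins. The core accepts and stores the signal if exactly one photon arrives.

By (2), the accepted map is $\rho\mapsto(\eta\rho+nw\,I\operatorname{Tr}\rho)/G^4$. It is depolarizing with visibility $V=\eta/(\eta+2nw)\ge1-2\nu$. For small $n$, its success probability is at least $\eta/2$.

Use blocks of $k=\lfloor m\rfloor$ attempts, with each edge stopping at its first acceptance. At the end of the block, deliver by swapping if both edges were accepted and neither is in $|0\rangle$. The infidelity is $\frac34(1-V^2)\le3\nu$.

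For $m\ge2$, an edge avoids collapse throughout the block with probability at least $1/16$. For $\eta m\le1$, it is then accepted with probability at least $\eta k/4$. Hence the rate satisfies

$$R\ge\frac{(\eta k/64)^2}{2k}\ge2^{-14}\eta^2m. \tag{4}$$

## V. Rate–Fidelity Result

**Theorem 1.** *For every $\delta\in(0,1)$ there are $c_0,C>0$ such that the following hold whenever $m\ge2$, $\eta m\le c_0$ and $0<\varepsilon\le c_0$.*

*(a) If $4\nu\le(1-\delta)\varepsilon^2$, then*

$$(1-\delta)R_1\le R^*(\varepsilon)\le(1+\delta)R_1+C\eta^2m,\qquad R_1=\eta\left(\varepsilon+\sqrt{\varepsilon^2-4\nu}\right).$$

*(b) If $4\nu\ge(1+\delta)\varepsilon^2$, then $R^*(\varepsilon)\le C\eta^2m$.*

*(c) If $3\nu\le\varepsilon$, then $R^*(\varepsilon)\ge2^{-14}\eta^2m$.*

In particular, $R^*=\Theta(\eta\varepsilon+\eta^2m)$ for $\nu=0$. This includes $\varepsilon=0$, by monotonicity and (4). With noise, $R^*=\Theta(\eta^2m)$ throughout $3\nu\le\varepsilon\le2\sqrt{\nu/(1+\delta)}$.

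We prove the upper bounds in three stages: one measurement outcome, one window of modes, and a stream of slots with collapses. The constants in $O(\zeta)$ are absolute.

### A. One Outcome

Let $E_A,E_B$ be multimode Fock spaces, which will hold the photons lost on the two links. Let $\alpha\in\mathbb C^2\otimes E_A$ and $\beta\in\mathbb C^2\otimes E_B$ have bounded photon number. Let

$$T=t+X_A+X_B+H$$

be a polynomial in the annihilation operators $\hat a_j$. Here $t$ is a scalar, $X_A$ and $X_B$ are linear forms on $E_A$ and $E_B$ with coefficient vectors $u_A$ and $u_B$, and $H$ contains the terms of degree at least two. Decompose

$$\psi=T(\alpha\otimes\beta)=\Phi\otimes\chi+\psi_\perp,\qquad\langle\Phi|\psi_\perp\rangle=0,$$

and define

$$g=\|\chi\|,\quad b=\|\psi_\perp\|,\quad s=\|H^\dagger(\alpha\otimes\beta)\|,\quad D=(|u_A|^2+|u_B|^2)\|\alpha\|^2\|\beta\|^2.$$

**Lemma 2.** *Let $\zeta$ be smaller than an absolute constant. If $g>0$ and $b,s\le\zeta g$, then*

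$$g^2\le(1+O(\zeta))\,b\sqrt D. \tag{5}$$

*Moreover, the product of the normalized qubit marginals of $\alpha$ and $\beta$ has overlap $O(\zeta^2)$ with $\Phi$.*

*Proof.* Rescale $\alpha$ and choose its Schmidt basis so that $\alpha=|0\rangle\alpha_0+|1\rangle\alpha_1$, with $\alpha_0\perp\alpha_1$ and $\|\alpha_0\|=1\ge\|\alpha_1\|$. Do the same for $\beta$. In these bases, $\Phi=\sum_{ij}U_{ij}|ij\rangle/\sqrt2$ for a unitary matrix $U$. Write $\psi_{ij}=T\alpha_i\beta_j$ and $Q=1-|\alpha_0\rangle\langle\alpha_0|$.

*Step 1: the environments are nearly pure.* In the Bargmann representation, $H^\dagger$ multiplies by a polynomial, while $H$ multiplies by its complex conjugate and then projects. Hence $\|H(\alpha\otimes\beta)\|\le s$. The vector

$$\psi'=\big((t+X_A)\alpha\big)\otimes\beta+\alpha\otimes X_B\beta$$

is thus within $2\zeta g$ of $\Phi\otimes\chi$. It has Schmidt rank at most two across $AE_A:BE_B$.

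If $\chi$ has Schmidt coefficients $\chi_1\ge\chi_2\ge\dots$, then $\Phi\otimes\chi$ has each $\chi_k/\sqrt2$ twice. The Eckart–Young theorem gives $\sum_{k\ge2}\chi_k^2\le4\zeta^2g^2$. So $\psi'$ is within $4\zeta g$ of $\chi_1\Phi\otimes\alpha'\beta'$, where $\alpha',\beta'$ are the leading Schmidt vectors of $\chi$. In particular, the second Schmidt coefficient of $\psi'$ is at least $g/2$.

The support of $\psi'$ on $AE_A$ is two-dimensional and lies in the span of $\alpha$ and $(t+X_A)\alpha$. It therefore contains $\alpha$. Thus $\alpha$ is obtained by contracting $\psi'$ with a vector of norm at most $2\|\alpha\|/g$. The component of $\alpha$ outside $\mathbb C^2\otimes\alpha'$ then has norm at most $8\zeta\|\alpha\|$.

It follows that $\|\alpha_1\|=O(\zeta)$, and that $\alpha_0$ equals $\alpha'$ up to a phase and an error $O(\zeta)$. The same holds for $\beta$. Consequently, for a scalar $\chi_0$ with $|\chi_0|=(1-O(\zeta))g$,

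$$\psi_{ij}=\frac{\chi_0U_{ij}}{\sqrt2}\,\alpha_0\beta_0+O(\zeta g), \tag{6}$$

and the same formula holds for $\psi'_{ij}$.

*Step 2: the Bell state is off-diagonal.* Each term of $\psi'_{11}$ leaves $\alpha_1$ or $\beta_1$ untouched, so $\langle\alpha_0\beta_0|\psi'_{11}\rangle=0$. By (6) and unitarity,

$$|U_{00}|=|U_{11}|=O(\zeta),\qquad |U_{01}|=1-O(\zeta).$$

Together with $\|\alpha_1\|,\|\beta_1\|=O(\zeta)$, this proves the last assertion of the lemma.

Also, $QX_A\alpha_0=Q\langle\beta_0|\psi'_{00}\rangle$ has norm $O(\zeta g)$. Since $[X_A,X_A^\dagger]=|u_A|^2$,

$$\|QX_A^\dagger\alpha_0\|^2=|u_A|^2+\|QX_A\alpha_0\|^2=|u_A|^2+O(\zeta^2g^2). \tag{7}$$

*Step 3: an exact identity.* The operators $L_j=\langle\beta_0|T|\beta_j\rangle$ on $E_A$ are polynomials in annihilation operators, so they commute. Put

$$\varphi_{ij}=L_j\alpha_i=\langle\beta_0|\psi_{ij}\rangle,\qquad o_{ij}=\langle\alpha_0|\varphi_{ij}\rangle,\qquad \xi_j=QL_j^\dagger\alpha_0.$$

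Then $\langle\alpha_0|L_j=o_{0j}\langle\alpha_0|+\langle\xi_j|$. Applying $\langle\alpha_0|$ to $L_0\varphi_{i1}=L_1\varphi_{i0}$ gives

$$\langle\xi_0|\varphi_{i1}\rangle-\langle\xi_1|\varphi_{i0}\rangle=o_{01}o_{i0}-o_{00}o_{i1}.$$

The right side is $0$ for $i=0$ and $-\det o$ for $i=1$. Combining the two equations,

$$-U_{01}\det o=\langle\xi_0|U_{01}\varphi_{11}-U_{11}\varphi_{01}\rangle-\langle\xi_1|U_{01}\varphi_{10}-U_{11}\varphi_{00}\rangle. \tag{8}$$

In the first term, the contribution of $\Phi\otimes\chi$ cancels exactly. Since $\xi_0\perp\alpha_0$, this term has modulus at most $\|\xi_0\|\,b_A$, where $b_A=\|Q\langle\beta_0|\psi_\perp\rangle\|$. By (7),

$$\|\xi_0\|\le\|QX_A^\dagger\alpha_0\|+s\le|u_A|+O(\zeta g).$$

For the second term, $\beta_0\perp\beta_1$ makes $L_1$ a scalar plus $\langle\beta_0|H|\beta_1\rangle$. Hence $\|\xi_1\|\le s$, and this term has modulus at most $s\|\psi\|=O(\zeta g^2)$.

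Finally, (6) gives $|\det o|=(\frac12-O(\zeta))g^2$. So (8) implies

$$(1-O(\zeta))g^2\le2|u_A|\,b_A.$$

The same argument with $A$ and $B$ exchanged gives the bound $2|u_B|\,b_B$. The quantities $b_A$ and $b_B$ measure orthogonal components of $\psi_\perp$, so $b_A^2+b_B^2\le b^2$. Averaging the two bounds and applying Cauchy–Schwarz proves (5). ∎

### B. One Window

**Proposition 3.** *For every $\delta\in(0,1)$ there are $\lambda_0\ge1$ and $C$ with the following property. Let $\lambda\ge\lambda_0$ and $\nu\le1/\lambda$. Suppose the three parties start unentangled, have perfect memories, use $M$ specified link modes in total, and output at most one pair. Then*

$$P_g-\lambda P_b\le\Gamma(M):=M\eta h+C(M\eta)^2,\qquad h=\max\left\{0,\ \frac{1+\delta}{4\lambda}-(1-\delta)\lambda\nu\right\}. \tag{9}$$

*Proof.* Fix a small $\zeta$, depending on $\delta$, and put $\lambda_0=\zeta^{-2}$. We may assume $M\eta\le\zeta^2$, since otherwise (9) is trivial for $C\ge\zeta^{-4}$.

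*Step 1: replace links by states.* Let $q=1-\zeta$. Teleportation with gain $\sqrt q$ through the state $\sqrt{1-q}\sum_kq^{k/2}|k,k\rangle$ implements pure loss of transmissivity $q$ exactly [16], [17].

Our link is this loss followed by a Gaussian channel with parameters $(\eta/q,n)$. That channel is displacement covariant, so it can act on the receiver's half of the state before the teleportation correction. As in [10], the whole protocol then becomes LOCC on $M$ copies of a fixed resource state.

Put $y=q-\eta/G$ and $\kappa=\eta/(G^2y)$. Let $\hat c_j$ be the core's modes and $\hat a_j$ the loss modes. By (1), the purified resource has one orthogonal branch for each record $\ell\in\mathbb N^M$ of added photons:

$$\Psi_\ell=(n/G)^{|\ell|/2}\frac{(\hat c^\dagger)^\ell}{\sqrt{\ell!}}\exp\Big(\sqrt\kappa\sum_j\hat a_j\hat c_j^\dagger\Big)\,\Omega\otimes|\mathrm{vac}\rangle,$$

$$\Omega=\Omega_A\otimes\Omega_B=\bigotimes_{j=1}^M\sqrt{\frac{1-q}{G}}\sum_ky^{k/2}|k\rangle_{\rm edge}|k\rangle_{\rm loss}.$$

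Here $\|\Omega\|\le1$, $\;1-2\zeta\le y\le1-\zeta$, and $\kappa\le(1+O(\zeta))\eta$.

*Step 2: refine the outcomes.* At an arbitrarily small cost in $P_g$ and $P_b$, each party may first project its share below a photon-number cutoff and abort on failure. The protocol is then a separable operation on a finite-dimensional space. After refinement, its Kraus operators are

$$K=K_A\otimes K_B\otimes\langle\omega|.$$

Summed over all outcomes, including failures, $\sum K^\dagger K=\Pi$, the product of the cutoff projectors.

Fix a successful outcome, and put $\alpha=K_A\Omega_A$ and $\beta=K_B\Omega_B$. The branches contribute as follows.

- The branch $\ell=0$ gives $T(\alpha\otimes\beta)$ with $T=\sum_k\langle\omega|k\rangle\kappa^{|k|/2}\hat a^k/\sqrt{k!}$. Define $g,b,s,D$ as in §V-A.
- In the branch with one photon added to mode $j$, the term in which the core holds only that photon is $\sqrt{n/G}\,\langle\omega|1_j\rangle\,\alpha\otimes\beta$. Over all $j$, these terms have weight $\nu'D$, where $\nu'=n/(G\kappa)\ge(1-2\zeta)\nu$. Let $s_1^2$ be the weight of the remaining terms with $|\ell|=1$.
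- Let $s_2^2$ be the weight of all branches with $|\ell|\ge2$.

*Step 3: sum the weights.* We claim that the sums over outcomes satisfy

$$\sum D\le M\kappa,\qquad\sum s^2,\ \sum s_2^2=O\!\left(\frac{M^2\eta^2}{\zeta^2}\right),\qquad\sum s_1^2\le\frac{2\nu M^2\eta^2}{\zeta}. \tag{10}$$

The first bound follows from $D=\kappa\sum_j\|K(\Omega\otimes|1_j\rangle)\|^2$.

For $s$, let $\bar\omega$ be the complex conjugate of $\omega$ in the Fock basis. Then

$$H^\dagger(\alpha\otimes\beta)=(K_A\otimes K_B\otimes\langle\bar\omega|)\,\Omega',\qquad\Omega'=\sum_{|k|\ge2}\kappa^{|k|/2}\frac{(\hat a^\dagger)^k}{\sqrt{k!}}\,\Omega\otimes|k\rangle.$$

Transposing the core factor leaves $\Pi$ unchanged, so $\sum s^2\le\|\Omega'\|^2$. Each loss mode of $\Omega$ is thermal, with $\langle\hat a^k\hat a^{\dagger k}\rangle=k!\,(1-y)^{-k}$. With $\sigma=\kappa/(1-y)\le2\eta/\zeta$, we get $\|\Omega'\|^2\le\sum_{i\ge2}(M\sigma)^i\le2(M\sigma)^2$.

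For $s_2$, the core's modes are independent and thermal with mean $\eta/\zeta+n\le2\eta/\zeta$. They contain two or more photons with probability at most $(2M\eta/\zeta)^2$.

For $s_1$, let $\hat N$ be the core's photon number. Away from the vacuum, $\sum_j\hat c_j\hat c_j^\dagger\le(M+1)\hat N$. Also $\langle\Psi_0|\hat N|\Psi_0\rangle\le M\eta/\zeta$. Hence $\sum s_1^2\le n(M+1)M\eta/\zeta$, which completes (10).

*Step 4: bound each outcome.* Let $\vartheta\le\frac12$ be the overlap of $\Phi$ with the product of the qubit marginals of $\alpha$ and $\beta$. The branches with $|\ell|=1$ add at most $\nu'D+2s_1^2$ to $P_g$. They add at least $(1-\zeta)(1-\vartheta)\nu'D-s_1^2/\zeta$ to $P_b$. Their contribution to $P_g-\lambda P_b$ is therefore at most

$$-\big[\lambda(1-\zeta)(1-\vartheta)-1\big]\nu'D+(2+\lambda/\zeta)s_1^2. \tag{11}$$

The bracket is nonnegative. There are two cases.

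If the hypotheses of Lemma 2 fail, then $g^2\le(b^2+s^2)/\zeta^2$, so $g^2-\lambda b^2\le s^2/\zeta^2$.

If they hold, then (5) gives $g^2-\lambda b^2\le(1+O(\zeta))D/(4\lambda)$. Moreover $\vartheta=O(\zeta^2)$, so the bracket in (11) is $(1-O(\zeta))\lambda$.

In both cases, the outcome contributes at most

$$D\max\left\{0,\frac{1+O(\zeta)}{4\lambda}-(1-O(\zeta))\lambda\nu\right\}+\frac{s^2}{\zeta^2}+\Big(2+\frac\lambda\zeta\Big)s_1^2+s_2^2.$$

Summing with (10) and using $\lambda\nu\le1$ proves (9). ∎

### C. Finite Coherence Time

*Proof of Theorem 1.* Part (c) is (4).

*Lower bound in (a).* Let $z_\pm=(\varepsilon\pm\sqrt{\varepsilon^2-4\nu})/2$, so that $R_1=2\eta z_+$. Take $z=(1-\delta/4)z_+$. Since $z_+-z_-\ge\sqrt\delta\,\varepsilon$,

$$z+\nu/z\le\varepsilon\,(1-\delta^{3/2}/4+\delta^2/16).$$

The other error terms in (3) are $O(\varepsilon^2)$. For small $c_0$, the infidelity is thus at most $\varepsilon$ and the rate is at least $(1-\delta)R_1$.

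*Upper bounds.* Apply Proposition 3 with a tolerance $\delta'$, to be chosen later. Consider a protocol with rate $R>0$ and infidelity at most $\varepsilon$. Give a delivery of fidelity $F$ the score $F-\lambda(1-F)$. The expected score $J$ is at least $1-\varepsilon-\lambda\varepsilon$.

Let $W=\lceil m/\delta'\rceil$, and let $J_t$ be the contribution to $J$ from deliveries in slots $t+1,\dots,t+W$. Then $WJ=\sum_{t>-W}J_t$.

Extend the collapse process fictitiously to slots $\le0$. Let $d\ge0$ be the least integer such that both edges collapse during slots $t-d,\dots,t$. It is the maximum of two geometric variables, and its law does not depend on $t$. We have $\mathbb Ed\le2m$ and $\mathbb Ed^i=O(m^i)$ for $i\le3$.

The event $\{d=j\}$ depends only on collapses at the end of slot $t-j$ or later. It is therefore independent of $\{\tau>t-j\}$. Condition on both events and on the collapse times in slots $t-j,\dots,t$.

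Until its collapse in this interval, each edge and its link can be simulated inside the core, because only a classical record survives the collapse. The conditioning on $\tau>t-j$ affects only this simulated part. What remains is a protocol as in Proposition 3, with at most $2(W+j)$ modes, in which deliveries outside the window count as failures. Hence

$$J_t\le\sum_j\Pr[d=j]\,\Pr[\tau>t-j]\;\Gamma(2W+2j).$$

Since $\sum_{t>-W}\Pr[\tau>t-j]\le\mathbb E\tau+W+j$,

$$J\le\mathbb E\tau\cdot\frac{\mathbb E\,\Gamma(2W+2d)}{W}+\frac{\mathbb E[(W+d)\,\Gamma(2W+2d)]}{W}.$$

The first fraction is at most $2(1+2\delta')\eta h+C_1\eta^2m$. The second is at most $C_1(\eta m+\eta^2m^2)$, which is below $\delta'$ for small $c_0$. Here $C_1$ depends only on $\delta'$.

Now put $r=4\nu/\varepsilon^2$ and $\lambda=\theta/\varepsilon$, with $\frac12\le\theta<1$. For $r\le2$ and small $c_0$, the conditions $\lambda\ge\lambda_0$ and $\lambda\nu\le1$ hold. We obtain

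$$(1-\theta-\varepsilon-\delta')R\le\frac{(1+2\delta')\,\eta\varepsilon}{2\theta}\max\{0,\,1+\delta'-(1-\delta')\theta^2r\}+C_1\eta^2m. \tag{12}$$

For (a), take $\theta=1/(1+\sqrt{1-r})$. Then

$$1-\theta\ge\frac{\sqrt\delta}{2},\qquad\frac{1-\theta^2r}{2\theta(1-\theta)}=1+\sqrt{1-r}.$$

Choosing $\delta'$ and then $c_0$ small enough gives $R\le(1+\delta)R_1+C\eta^2m$.

For (b), the core can always add noise, so it suffices to treat $r=1+\delta$. Take $\theta=(1+\delta)^{-1/4}$, so that $\theta^2r=\sqrt{1+\delta}$. For small $\delta'$ and $c_0$, the maximum in (12) vanishes and the factor on the left is bounded away from zero. Thus $R\le C\eta^2m$. ∎

## VI. Results for the μW–Yb–μW Network

### A. Linear Rate with a Yb Core

In [1], each edge photon meets a Yb photon at a separate BSM station. The single-click measurement can be performed in this layout by adapting the telescope scheme of Gottesman, Jennewein and Croke [18]. We assume trapped atoms, ideal atomic operations, stable optical phases, and number-resolving stations with no background counts of their own.

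Prepare two atoms in $(|{\downarrow\uparrow}\rangle+|{\uparrow\downarrow}\rangle)/\sqrt2$, one for each station. Excite $|{\downarrow}\rangle$ once, producing a detectable photon with probability $\eta_Y$. Accept if each station detects exactly one photon, then measure both atoms in the $X$ basis. Here $\eta$ includes the detector efficiency.

If no photon comes from the edge links, the attempt is rejected. Suppose one does, in the state $\mu_A|10\rangle+\mu_B|01\rangle$. Acceptance requires the Yb photon to reach the other station, which has probability $\eta_Y/2$. The beam splitters erase the origin of each photon and leave the atoms in

$$\mu_A|{\uparrow\downarrow}\rangle\pm\mu_B|{\downarrow\uparrow}\rangle,$$

with a known sign. The $X$ measurements then complete the projection of §IV-A.

The heralded state is therefore $\eta_Y/2$ times that of §IV-A, plus multiphoton events of weight $O((\eta x+n)^2)$. For $\eta\ll\eta_Y$, this scheme has the optimal threshold $2\sqrt\nu$ and succeeds with probability about $\eta_YR_1/2$ per attempt. Neither transmon waits for the other.

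For example, take $\eta_Y=0.2$, $\eta=10^{-2}$, $\nu=10^{-3}$ and $\varepsilon=0.1$. The leading-order success probability is $1.8\times10^{-4}$. Two simultaneous time-bin links succeed with probability about $(\eta_Y\eta/2)^2=10^{-6}$.

### B. Default Parameters

The default transducer of [1] has efficiency $0.6$ and $\nu\approx0.078$. These values lie outside the asymptotic regime of Theorem 1, and the noise is too high for accurate single-click heralding. We therefore evaluate a time-bin protocol directly, using three standard adjustments:

- Accept only Yb cycles in which both links herald.
- Attenuate each edge arm by a factor of four after frequency conversion.
- Reload the atoms every ten attempts.

We assume number-resolving detectors and neglect dark counts, which are below $10^{-5}$ per bin. Converter noise is taken to be thermal and split equally between the bins. At the detectors, the parameters of [1] give $(\eta_Y,n_Y)=(0.206,0.0021)$ for the Yb arm and $(\eta_E,n_E)=(0.122,0.0101)$ for the edge arm.

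A herald is one early photon and one late photon. They come one from each arm, both from the edge arm, or both from the Yb arm. These cases add incoherently by phase covariance. By (2), the herald probability is

$$p(\eta_Y)=\frac{1}{(G_YG_E)^4}\Big[\tfrac12(\eta_Y+2n_Yw_Y)(\eta_E+2n_Ew_E)+n_Ew_Y(\eta_E+n_Ew_E)\tfrac{G_Y}{G_E}+n_Yw_E(\eta_Y+n_Yw_Y)\tfrac{G_E}{G_Y}\Big].$$

Of this, $\eta_Y\eta_E/[2(G_YG_E)^4]=0.01197$ is a Bell pair. In all other events the transmon is maximally mixed and uncorrelated with the atom. Numerically, $p(0.206)=0.01532$, and a lost atom gives $p(0)=0.00154$.

An atom is present with probability at least $0.96^{10}\approx0.665$ in every attempt. Each link therefore has visibility

$$V\ge\frac{0.01197}{0.01532+0.00154\cdot0.335/0.665}\approx0.744.$$

A depolarizing swap of fidelity 0.98 has visibility 0.973. As in [1], we charge no time for the swap. Emission and signalling take under 35 μs, so at $T_1=0.5$ ms both transmons survive with probability about 0.87. Counting a collapse as an uncorrelated pair gives

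$$F\approx\tfrac14+\tfrac34(0.744)^2(0.973)(0.87)\approx0.60.$$

For a Werner state of this fidelity, the estimator used in [1] gives about 0.47 before readout error, compared with the value near zero reported there. The price is rate. Ten attempts take 0.515 s including the reload, which gives about $3\times10^{-3}$ entangled pairs per second. The protocol of [1] gives about 2 heralds per second, with no certified entanglement.

## VII. Conclusion

We determined when short edge coherence limits a heterogeneous network with lossy links and an arbitrarily good core. Below infidelity $2\sqrt\nu$, every protocol has rate $O(\eta^2m)$, and this order is attained for $\varepsilon\ge3\nu$. Above the threshold, the optimal rate is linear in $\eta$, and its leading term does not depend on the coherence time. For transducer design, this means that avoiding the bottleneck at small infidelity $\varepsilon$ requires added noise below about $\varepsilon^2/4$.

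The constant of the linear term is sharp, while that of the quadratic term is not. The upper bounds do not cover quantum signals sent from the core to the edges, or memories whose only noise is amplitude damping. These cases remain open.
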